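\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{introdefinition}{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\BB}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\KK}{\mathcal K}
\newcommand{\ZZZ}{\mathsf Z}
\newcommand{\PT}{\mathsf{PT}}
\newcommand{\DT}{\mathsf{DT}}
\newcommand{\FM}{\mathsf{FM}}
\newcommand{\exc}{\mathsf{exc}}
\newcommand{\sL}{\mathsf L}
\newcommand{\sW}{\mathsf W}
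\newcommand{\sB}{\mathsf B}
\newcommand{\se}{\mathsf e}
\newcommand{\sff}{\mathsf f}
\newcommand{\sh}{\mathsf h}
\newcommand{\fg}{\mathfrak g}
\newcommand{\one}{\mathbf 1}
\newcommand{\mm}{\mathbf m}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[GV invariants for projective orbifold CY3s of ADE-type]{Gopakumar-Vafa Invariants for Projective Calabi-Yau Orbifolds of ADE-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\XX$ be a projective orbifold Calabi-Yau threefold with transverse ADE singularities. We show that each rational component of the singular curve makes the stable pair partition function of $\XX$ covariant under an affine Weyl group, and we find the location and optimal order of its poles. We then expand the partition function in explicit universal series. In types $D$ and $E$ these are matrix coefficients of vertex operators in the basic representation of the affine Lie algebra. This leads to Gopakumar-Vafa invariants for every such $\XX$. They are integers, there are finitely many in each curve class, and they determine the partition function. The theory of Bryan and Pietromonaco, for a non-compact curve of type $A$, thus extends to compact curves of every type and genus.
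\end{abstract}

\maketitle

\section{Introduction}

\subsection{Ordinary Gopakumar-Vafa invariants}

Let $Y$ be a smooth projective Calabi-Yau threefold (CY3) with $H^1(\OO_Y)=0$. Its Pandharipande-Thomas (PT) invariants form a series
\[
\ZZZ_Y=\sum_{\gamma,n}\PT_{\gamma,n}(Y)\,y^nx^\gamma
\]
indexed by numerical curve classes $\gamma$. Throughout we put
\[
t=-y,\qquad \varphi(x)=\frac{x}{(1-x)^2},\qquad \psi=2+y+y^{-1}.
\]
Let $\Psi_k$ raise $t$ and the curve variables to the $k$-th power, and let $\Log$ be the inverse of $F\mapsto\exp\sum_{k\geq1}\Psi_k(F)/k$. The Gopakumar-Vafa (GV) invariants of $Y$ are given by the following theorem.

\begin{theorem}[Pardon \cite{Pa}, Ionel-Parker \cite{IP}, Doan-Ionel-Walpuski \cite{DIW}]\label{thm:GVY}
We have
\[
\Log\ZZZ_Y=\sum_{\gamma\neq0}\sum_{g\geq0}n^Y_g(\gamma)\,\psi^{g-1}x^\gamma
\]
with integers $n^Y_g(\gamma)$, finitely many of which are non-zero for each $\gamma$.
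\end{theorem}

In particular each coefficient of $\ZZZ_Y$ is a rational function invariant under $t\leftrightarrow t^{-1}$, as first shown by Bridgeland and Toda \cite{Br,To1}.

\subsection{The partition function of an orbifold}

Bryan and Pietromonaco \cite{BP} study local orbifold CY3s with transverse $A_N$ singularities along a copy of $\CC$. They prove that the PT series in each curve class is a Weyl-invariant Laurent polynomial over $\QQ(y)$. From it they extract finitely many integer GV invariants. They point out that the first statement fails when curves can lie in the orbifold locus, and they leave the definition of GV invariants open in that case. We treat that case for the following orbifolds.

\begin{definition}
A \emph{projective orbifold CY3 of ADE-type} is a smooth Deligne-Mumford stack $\XX$ with projective coarse space $X$, with $K_\XX\cong\OO_\XX$ and $H^1(\OO_\XX)=0$, which is locally modelled on $[\CC^2/G]\times\CC$ for finite groups $G\subset\SL_2(\CC)$.
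\end{definition}

The singular locus of $X$ is a disjoint union of smooth projective curves $B$, which we call its \emph{components}. Their genera and monodromy are arbitrary.

Let $Y\to X$ be the crepant resolution. Let $D_1,\dots,D_N$ be the exceptional prime divisors, and let $C_i$ be a component of a fiber of $D_i\to X$. The classes $\alpha_i=-2C_i/(C_i\cdot D_i)$ are the simple roots of a finite root system with coroots $-D_i$. It is the sum of the ADE systems of the components, folded by monodromy. We have $\alpha_i=C_i$ except when monodromy exchanges the middle nodes of $A_{2n}$. Let $\Lambda^\vee$ be the weight lattice and $W$ the Weyl group. Then
\[
\ZZ[\Lambda^\vee]^W=\ZZ[\Phi_1,\dots,\Phi_N],
\]
where $\Phi_i$ is the orbit sum of the $i$-th fundamental weight.

Each curve class on $Y$ is uniquely $\beta+v$, with $v\in\Lambda^\vee$ and $\beta\cdot D_i=0$ for all $i$. We write $x^{\beta+v}=Q^\beta w^v$ and identify $\beta$ with its image on $X$. We call $\beta$ \emph{effective} if some $\beta+v$ is effective or zero. The McKay correspondence takes the classes $(\beta+v,n)$ to the \emph{multi-regular} classes on $\XX$. By \cite{BCR}, the PT invariants of $\XX$ in these classes sum to a rational function $f_\beta(t,w)$ for each $\beta$.

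There are other classes, since a curve can wrap a component with arbitrary multiplicities of the representations of $G$. For a rational component $B$, let $I_B$ index the irreducible representations $\rho_i$, with $\rho_0$ trivial. These are the nodes of an affine Dynkin diagram, and the nodes $i\neq0$ correspond to the divisors $D_i$ over $B$. Let $I$ be the disjoint union of the $I_B$, with Cartan matrix $A_{ij}$.

In types $D$ and $E$ we put $\epsilon_B=1$ and $\omega_i=0$. If $G=\mu_n$, the normal bundle of the orbifold locus splits as $N_1\oplus N_2$, with degrees $-1\pm\kappa/n$ for an integer $\kappa$. We then label $I_B=\ZZ/n$ by the powers of $N_1$ and put
\[
\epsilon_B=(-1)^{n+\kappa},\qquad \omega_i(r)=\tfrac{\kappa}{n}(r_{i+1}-r_{i-1})\quad(r\in\ZZ^I).
\]
We introduce variables $q_i,\xi_i$ for $i\in I$, subject to
\begin{equation}\label{eq:vars}
q_i=w^{\alpha_i}\ \ (i\neq0),\qquad \prod_{i\in I_B}q_i^{\dim\rho_i}=t,\qquad \prod_{i\in I_B}\xi_i^{\dim\rho_i}=\epsilon_BQ^{[B]}.
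\end{equation}
The variable $\xi_i$ records the multiplicity of $\rho_i$ along $B$.

In Section \ref{sec:K} we define the partition function $\ZZZ_\XX$ as a signed sum over all classes that are multi-regular along the components of positive genus. If every component is rational, it contains every PT invariant of $\XX$. For $r\in\ZZ^I$, let $f_{\beta,r}$ be its coefficient of $Q^\beta\xi^r$, so that $f_{\beta,0}=f_\beta$. Put
\[
m_i(r)=\delta_{i0}-\sum_jA_{ij}r_j,\qquad
\widehat\beta=\beta+\sum_{B\text{ rational}}\Big(r_0-\tfrac12\sum_{i,j\in I_B}A_{ij}r_ir_j\Big)[B].
\]
For an affine root $a=(a_i)$, put $q^a=\prod q_i^{a_i}$ and $m_a=\sum a_im_i(r)$. Finally, let $s_i$ be the substitution $q_j\mapsto q_jq_i^{-A_{ij}}$. It fixes $t$ and the variables of the other components.

\begin{introtheorem}\label{thm:1}
Let $\XX$ be a projective orbifold CY3 of ADE-type.
\begin{enumerate}[(i)]
\item Each $f_\beta$ is invariant under $W$ and under $t\leftrightarrow t^{-1}$.
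\item For every $i\in I$, including the affine nodes, and with $m=m_i(r)$,
\[
f_{\beta,\,r+m\one_i}=\varphi(q_i)^{m}\,q_i^{-\omega_i(r)}\,s_i(f_{\beta,r}).
\]
\item We have $f_{\beta,r}=0$ unless $\widehat\beta$ is effective. In that case
\[
f_{\beta,r}\prod_a(1-q^a)^{2j_a},\qquad j_a=\max\{\,j\geq0:\ \widehat\beta-j(j+m_a)[B]\text{ is effective}\,\},
\]
is a Laurent polynomial in $w$ over $\QQ(t)$. Here $a$ runs over the positive real affine roots of the rational components $B$.
\item These exponents are optimal: if $\beta=j(j+a_0)[B]$ with $j\geq1$, then $f_\beta$ has a pole of order exactly $2j$ along $q^a=1$.
\end{enumerate}
\end{introtheorem}

Laurent polynomials in $w$ may have fractional exponents. Theorem \ref{thm:1} shows that the conclusion of \cite[Theorem 1]{BP} holds for all $\beta$ if and only if no component is rational.

\subsection{A closed formula}

We attach a universal series $\tau_{B,\mu}$ to each component $B$ and each dominant weight $\mu$ of its root system. If $B$ has positive genus, $\tau_{B,\mu}$ is the sum of $w^v$ over the Weyl orbit of $\mu$.

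Let $B$ be rational of type $D$ or $E$. Let $\sL$ be the basic representation of the affine Lie algebra, with Chevalley generators $\se_i,\sff_i,\sh_i$, highest weight vector $|0\rangle$ and contravariant form $\langle\,,\rangle$. Call a node odd if it is at even distance from the node $0$, and even otherwise. Define
\begin{equation}\label{eq:V}
V=\cdots\Gamma_3\Gamma_2\Gamma_1|0\rangle,\qquad
\Gamma_n=\exp\Big(\sum_{j\text{ of the parity of }n}q_j^{n/2}\,\sff_j\Big).
\end{equation}
Let $\xi$ act by $\xi^r$ on the weight space of weight $\Lambda_0-\sum r_i\alpha_i$. We set
\begin{equation}\label{eq:tauDE}
\tau_{B,\mu}=\langle V,\ \xi\,\sW_\mu V\rangle.
\end{equation}
The operator $\sW_\mu$ is the zero mode of a product of two vertex operators (Definition \ref{def:W}), and $\sW_0=1$.

Let $B$ be rational with $G=\mu_n$. Define monomials $x_c$ for $c\in\ZZ$ by $x_c/x_{c-1}=q_c$ and $x_0\cdots x_{n-1}=1$. For a box of a partition $\nu$, let $c$ be its content, and let $q^{h}$ be the product of the $q_{c'}$ over the contents $c'$ in its hook. We set
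\begin{equation}\label{eq:tauA}
\tau_{B,\mu}=\sum_\nu S_\mu[E_\nu]\prod_{\square\in\nu}\xi_c\,q_c^{\kappa c/n}\varphi(q^{h}),\qquad
E_\nu=(t-1)\sum_{k\geq1}x_{\nu_k-k}.
\end{equation}
The tail of $E_\nu$ is summed as a geometric series, and $S_\mu[E]$ is the Schur function whose power sums are the $\Psi_k(E)$.

For a dominant weight $\mu=(\mu_B)\in\Lambda^\vee$, put $\tau_\mu=\prod_B\tau_{B,\mu_B}$.

\begin{introtheorem}\label{thm:2}
There are unique $c_{\beta,\mu}\in\QQ(t)$, indexed by effective $\beta$ and dominant $\mu$, with finitely many non-zero for each $\beta$, such that
\begin{equation}\label{eq:closed}
\ZZZ_\XX=\sum_{\beta,\mu}c_{\beta,\mu}(t)\,Q^\beta\,\tau_\mu .
\end{equation}
\end{introtheorem}

All dependence on $w$ and $\xi$ is therefore universal. It is fixed by the types of the components and the integers $\kappa$.

\begin{example}
The general Weierstrass CY3 over the Hirzebruch surface $\mathbb F_n$, for $n=4,6,8,12$, has transverse singularities of type $D_4,E_6,E_7,E_8$ respectively along a rational curve \cite{MV}. Theorem \ref{thm:2} expands the entire PT series of the associated orbifold in the series (\ref{eq:tauDE}). When $\widehat\beta=0$, Theorem \ref{thm:1}(ii) and $f_0=1$ give the hook-type formula
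\[
f_{0,r}=\prod_{a:\ m_a<0}\varphi(q^a)^{-m_a}.
\]
\end{example}

\subsection{Gopakumar-Vafa invariants for orbifolds}

Write
\[
\Log\sum_\beta f_\beta Q^\beta=\sum_{\beta\neq0}F_\beta Q^\beta
\]
and expand the rational function $F_\beta$ in increasing powers of the $w^{\alpha_i}$. Only finitely many exponents $v$ in the expansion are \emph{antidominant}, meaning that $v\cdot D_i\geq0$ for all $i$. The \emph{polynomial part} $[F_\beta]$ is the $W$-invariant Laurent polynomial with the same antidominant terms.

\begin{introdefinition}
The $\mm$-graded GV invariants of $\XX$ are defined by
\[
[F_\beta]=\sum_{g}\ \sum_{\mm\in\ZZ_{\geq0}^N}n_g^\XX(\beta;\mm)\,\psi^{g-1}\,\Phi^{\mm}.
\]
\end{introdefinition}

When $F_\beta$ is a Laurent polynomial we have $[F_\beta]=F_\beta$, and this is the definition of \cite{BP}. In general the polynomial part discards infinitely many GV invariants of $Y$. Part (ii) below says that no information is lost.

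\begin{introtheorem}\label{thm:3}
Let $\XX$ be a projective orbifold CY3 of ADE-type.
\begin{enumerate}[(i)]
\item The $n_g^\XX(\beta;\mm)$ are well-defined integers. They vanish for $g<0$, and finitely many are non-zero for each $\beta$.
\item Together with the root system, the classes $[B]$ of the rational components and the integers $\kappa$, they determine $\ZZZ_\XX$.
\item Formula (\ref{eq:closed}) imposes no relations on them. Every family of integers as in (i), indexed by effective $\beta\neq0$, comes from exactly one series of the form (\ref{eq:closed}) with $f_0=1$.
\end{enumerate}
\end{introtheorem}

\subsection{Earlier work}

Our geometric input is the wall-crossing formula of Beentjes, Calabrese and Rennemo \cite{BCR}. Their rationality theorem allows poles in directions that need not be roots. Buelles and Moreira \cite{BM} prove rationality and the reflection symmetry for one ruled surface, and \cite{BP} deduce their Weyl invariance from this. Theorem \ref{thm:1}(i) is close to these results. The new points are the affine symmetry, the poles, and above all Theorem \ref{thm:2} in types $D$ and $E$.

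The sums (\ref{eq:tauA}) are the dual partition functions of Nekrasov and Okounkov \cite{NO} with a Wilson loop inserted. Such sums are known to compute curve counts on toric threefolds and orbifolds \cite{IK,BCY}. Huang, Katz, Klemm and Wang \cite{HKKW} propose, on physical grounds, to expand the partition function of a compact CY3 in Wilson loops.

Writing an instanton sum as the norm of a vector in a representation of an affine Lie algebra goes back to Braverman \cite{Bra}. Our $\sW_\mu$ are modelled on the deformed $W$-currents of Frenkel and Reshetikhin \cite{FR}. The limit of Kronecker mutations in Section \ref{sec:Kron} is familiar from \cite{GMN}, and \cite{BDT} relate mutations to dual partition functions of toric threefolds.

\begin{remark}
We assume projectivity because Theorem \ref{thm:GVY} and the results of \cite{BCR} are proved under that hypothesis, so our theorems do not formally include the local geometries of \cite{BP}. We do not treat classes that fail to be multi-regular along a component of positive genus, nor orbifolds in which singular curves meet.
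\end{remark}

\section{Preliminaries on Orbifold PT Theory}

\subsection{The McKay correspondence and wall-crossing}

Let $N_0(\XX)\subset N_{\leq1}(\XX)$ be the numerical groups of sheaves of dimension $0$ and of dimension at most $1$, and let $\chi$ be the Euler pairing. The McKay equivalence $\FM$ of \cite{BKR} is normalized as in \cite{BCR}. It sends $\OO_Y$ to $\OO_\XX$, and it sends $\OO_{C_i}(-1)$ to a point sheaf with representation $\rho_i$. We write $p_i$ for the class of a point sheaf with representation $\rho_i$, also when $i=0$. The class of a general point and the $N$ classes $\FM[\OO_{C_i}(-1)]$ form a basis of $N_0(\XX)_\QQ$.

Fix $\OO_X(1)$ and a generating bundle. These give each one-dimensional sheaf a \emph{degree} in $\ZZ_{>0}$ and a \emph{slope}. Twisting by $\OO_X(1)$ raises the slope by one. Semistable sheaves of bounded degree and slope have finitely many classes \cite{Ni}. Let $\ZZZ_\exc$ be the part of $\ZZZ_Y$ with $\beta=0$.

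\begin{theorem}[{\cite[\S1 and \S7]{BCR}}, with \cite{BS,Br} for (c)]\label{thm:BCR}
\
\begin{enumerate}[(a)]
\item The PT series of $\XX$ in a coset of $N_0(\XX)$ is a Laurent polynomial divided by a product of binomials $1-x^c$, expanded in positive powers of the $x^c$. Each $c$ is the class of a non-zero sheaf of dimension $0$.
\item These rational functions are invariant under the action of $R\mathcal Hom(-,\OO_\XX)[2]$ on $N_{\leq1}(\XX)$.
\item The expansion of $f_\beta$ over $\QQ(t)$ in increasing powers of the $w^{\alpha_i}$ is the coefficient of $Q^\beta$ in $\ZZZ_Y/\ZZZ_\exc$.
\item There are series $\DT^\delta=\sum_\alpha\DT^\delta_\alpha x^{\alpha-[\OO]}$ for $\delta\in\mathbb R\cup\{\infty\}$, with $\DT_\alpha^\infty=\PT_\alpha(\XX)$. For finite $\delta$ they have finitely many terms of bounded degree. For $\delta<\delta'$,
\[
\DT^{\delta'}=\prod_{\delta\leq s<\delta'}\exp\{J(s),-\}\ \DT^{\delta},
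\]
with lower slopes acting first. Here $J(s)$ is the series of Joyce-Song invariants of semistable sheaves of slope $s$, and $\{x^a,x^b\}=(-1)^{\chi(a,b)}\chi(a,b)x^{a+b}$.
\end{enumerate}
\end{theorem}

Suppose that $L$ is spherical and that the $L^{\oplus j}$ are the only semistable sheaves with class proportional to $[L]$. Their contribution to (d) is then the standard transformation \cite{JS}
\begin{equation}\label{eq:sph}
x^\gamma\longmapsto\sum_{j\geq0}(-1)^{j(\chi+1)}\binom{\chi}{j}x^{\gamma+j[L]},\qquad \chi=\chi(L,\gamma).
\end{equation}

The cone of curves of $Y$ over $X$ is the simplicial cone on the $C_i$, and each of its faces can be contracted by the base point free theorem. Contract all $C_j$ with $j\neq i$ and pull back an ample class. This gives a nef class which is positive on $C_i$ and zero on the other $C_j$. Hence
\begin{equation}\label{eq:bdd}
\text{for fixed $\beta$, the $v$ with $\beta+v$ effective have coordinates bounded below}
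\end{equation}
in the basis of simple roots. Antidominant weights have non-positive coordinates, so only finitely many of these $v$ are antidominant.

\subsection{Components of positive genus}

\begin{lemma}\label{lem:genus}
The function $f_\beta$ is a Laurent polynomial in the variables of the components of positive genus, and it is invariant under their Weyl groups.
\end{lemma}

\begin{proof}
Let $D=D_i$ lie over such a component, and put $C=C_i$. Let $Y\to X'$ be the contraction of $C$, and let $\ZZZ_D$ be the part of $\ZZZ_Y$ in classes proportional to $C$. The image of $D$ in $X'$ is a curve of positive genus. By Wilson \cite{Wi1}, \cite[Introduction]{Wi2}, this contraction becomes small, or an isomorphism, on a general deformation of $Y$. Let $Y^+$ be the flop of that deformation, or in the second case the deformation itself. It has an ample class which is negative on $C$.

By deformation invariance and the flop formula \cite{Ca,To2}, every class occurring in $\ZZZ_Y/\ZZZ_D$ is effective on both $Y$ and $Y^+$. So on each line $\gamma+\QQ C$ this series has finitely many terms.

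The variety $X'$ is the coarse space of an orbifold of ADE-type. Its type is $A_1$, or $A_2$ with the two nodes exchanged by monodromy. On this orbifold duality acts by $-1$ on $N_0$. It fixes the classes $\beta$ orthogonal to $D$. Indeed, such a class is characterized by its cycle on $X'$ and by being orthogonal to $\OO$ and to all sheaves with zero pushforward to $X'$.

By Theorem \ref{thm:BCR}(b) and (c), the series $\ZZZ_Y/\ZZZ_D$ is thus invariant under the reflection in $D$ combined with $t\leftrightarrow t^{-1}$. By Theorem \ref{thm:GVY} it is invariant under the reflection alone, coefficient by coefficient. (When $D$ is a $\PP^1$-bundle, this symmetry is \cite[Theorem 1.1]{BM}.) The same then holds for its $Q^0$ part $\ZZZ_\exc/\ZZZ_D$, and hence for $\ZZZ_Y/\ZZZ_\exc$.

This applies to every $D$ over a component of positive genus. By (\ref{eq:bdd}), only finitely many exponents in the variables of these components can occur.
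\end{proof}

\subsection{Numerical $K$-theory along a rational component}\label{sec:K}

Let $B$ be rational. Let $\BB\subset\XX$ be the gerbe over $B$ and let $\mathcal N$ be its normal bundle, so $\det\mathcal N=\OO(-2)$. There is no monodromy, and the Brauer group of $B$ vanishes by Tsen's theorem. Hence for each $i\in I_B$ there is a bundle $\LL_i$ on $\BB$ with fiber $\rho_i$, and every bundle on $\BB$ is a sum of twists $\LL_i(k)$. Since $\rho_i$ does not occur in $\rho_i\otimes\CC^2$, each $\LL_i(k)$ is spherical on $\XX$.

In type $A$ we take $\LL_i=N_1(1)^{\otimes i}(-1)$ and $\sigma_i=i\kappa/n$, for $0\leq i<n$. In types $D$ and $E$ we take $\LL_i(1)$ to be a summand of a tensor power of $\mathcal N(1)$, and $\sigma_i=0$. In the latter case $\mathcal N$ becomes the product of $\CC^2$ with a line bundle on a finite cover of $B$ which trivializes the gerbe. So all summands of tensor powers of $\mathcal N(1)$ have slope zero. In all types we put $\ell_i=[\LL_i]-\sigma_ip_i$.

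The formula $\chi(L,L')=\chi\big(\BB,L^\vee\otimes L'\otimes(\OO-\mathcal N+\det\mathcal N)\big)$ gives
\begin{equation}\label{eq:LL}
\chi(\LL_i,\LL_j)=A_{ij}(\sigma_j-\sigma_i)+\omega_i(\one_j),\qquad \chi(\LL_i,p_j)=A_{ij}.
\end{equation}
Thus $\chi(\ell_i,\ell_j)=\omega_i(\one_j)$. We also have $\chi(\OO,\ell_i)=0$ and $\chi(\OO,p_i)=\delta_{i0}$.

For $\alpha\in N_{\leq1}(\XX)$, the class $c_1(\FM^{-1}\alpha)$ is an integer combination of the $D_i$. It vanishes exactly when $\alpha$ is multi-regular, or equivalently when $\alpha$ is orthogonal to $N_0(\XX)$. For $i\neq0$, the object $\FM^{-1}\LL_i$ is a line bundle on $D_i$. Let $N'$ be the group generated by the multi-regular classes and the $[\LL_i]$ for $i\in I$. Each $\alpha\in N'$ can then be written uniquely as
\begin{equation}\label{eq:class}
\alpha=\FM(\beta+v,n)+\sum_{i\neq0}r_i\ell_i,
\end{equation}
with $r_i,n\in\ZZ$ and $v\in\Lambda^\vee\otimes\QQ$.

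The class $\sum_{i\in I_B}\dim\rho_i\cdot\ell_i$ is orthogonal to $\OO$ and to all $p_j$ and $\ell_j$, so it equals $\FM([B],0)$. For $\alpha$ as in (\ref{eq:class}) and every $i\in I$ we obtain
\begin{equation}\label{eq:charges}
\chi(p_i,\alpha-[\OO])=m_i(r),\qquad \chi(\ell_i,\alpha-[\OO])=\langle v,\alpha_i\rangle+\omega_i(r).
\end{equation}
Here $\langle v,\alpha_0\rangle$ denotes minus the pairing of $v$ with the highest root.

The Euler form vanishes on multi-regular classes. There is therefore a unique function $\sgn:N'\to\{\pm1\}$ such that
\[
\sgn(\alpha+\alpha')=(-1)^{\chi(\alpha,\alpha')}\sgn(\alpha)\sgn(\alpha'),
\]
with $\sgn\FM(\gamma,n)=(-1)^n$ and $\sgn[\LL_i]=-1$ for $i\neq0$.

\begin{definition}
The \emph{PT partition function} of $\XX$ is
\[
\ZZZ_\XX=\sum_{\alpha\in N'}\sgn(\alpha)\,\PT_\alpha(\XX)\,Q^\beta\xi^rt^nw^v,
\]
with $\alpha$ written as in (\ref{eq:class}).
\end{definition}

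The class $\sum\dim\rho_i\cdot[\LL_i]$ is multi-regular with $n=0$. The sum $\sum\dim\rho_i$ is even in types $D$ and $E$. By (\ref{eq:LL}), the only non-zero pairing among the $\LL_i$ is $\chi(\LL_{n-1},\LL_0)=\kappa$ in type $A$. Hence $\sgn[\LL_0]=-\epsilon_B$. It follows that the signs in (\ref{eq:sph}) cancel against $\sgn$ and the sign in (\ref{eq:vars}). In the variables of $\ZZZ_\XX$, the wall of $\LL_i(k)$ multiplies the monomial of $\alpha$ by
\begin{equation}\label{eq:wall}
\big(1+\xi_iq_i^{\,k+\sigma_i}\big)^{\chi(\LL_i(k),\,\alpha-[\OO])}.
\end{equation}

\section{Affine Weyl Symmetry Through Wall-Crossing}

\subsection{The Kronecker algebra}\label{sec:Kron}

Let $\lambda$ and $z$ be variables, and put
\[
\varepsilon=\lambda^{-1}-\lambda,\qquad H=\lambda+\lambda^{-1},\qquad X_k=z\lambda^{-k}+z^{-1}\lambda^k\varepsilon^{-2}.
\]
Then $\varepsilon^{-2}=\varphi(\lambda^2)$, and
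\begin{equation}\label{eq:cluster}
X_{k-1}X_{k+1}=X_k^2+1,\qquad X_{k-1}+X_{k+1}=HX_k.
\end{equation}
Let $\KK$ be the $\QQ[H]$-algebra generated by the $X_k$ for $k\in\ZZ$. Put $\mathbb A=\QQ[\lambda^{\pm1}]((z^{-1}))$, and define an automorphism of $\mathbb A$ by
\[
K_k(\lambda^lz^m)=\lambda^lz^m(1+z^{-2}\lambda^{2k})^{l+km}.
\]
For $k\geq0$ the product $K_{\geq k}=\cdots K_{k+1}K_k$ converges to an automorphism of $\QQ((\lambda))((z^{-1}))$.

\begin{lemma}\label{lem:Kron}
\
\begin{enumerate}[(a)]
\item The elements of $K_{\geq0}(\mathbb A)$ which are Laurent polynomials in $z$ are exactly the elements of $\KK$.
\item Let $f=\sum_{m\leq M}f_m(\lambda)z^m\in\KK$. Then $f_{-m}(\lambda)=\varepsilon^{-2m}f_m(\lambda^{-1})$. Moreover $\varepsilon^{2j}f_{M-2j}$ is a Laurent polynomial, with value $\binom Mjf_M(1)$ at $\lambda=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R_k$ be the continuous homomorphism on $\mathbb A$ with $R_k(z\lambda^{-k})=X_k$ and $R_k(z\lambda^{1-k})=X_{k-1}$. The map $K_k$ fixes $z\lambda^{-k}$, and it sends $z\lambda^{1-k}$ to $((z\lambda^{-k})^2+1)/(z\lambda^{-k-1})$. So $R_k=R_{k+1}K_k$ by (\ref{eq:cluster}). As $k\to\infty$, the map $R_k$ tends to the identity $\lambda$-adically in each power of $z$. Hence $K_{\geq0}=R_0$ on $\mathbb A$. By (\ref{eq:cluster}) its image contains $\KK$.

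Conversely, let $f=R_0(F)$ be a Laurent polynomial in $z$, of degree $M$. Its top coefficient equals that of $F$, so it lies in $\QQ[\lambda^{\pm1}]$. If $M>0$, we lower the degree by subtracting a combination of the elements $X_kX_0^{M-1}$. Once the degree is at most $0$, we subtract a polynomial in $H$ to arrange that $f_0(\lambda^{-1})=-f_0(\lambda)$. We claim that now $F=0$.

Suppose not. Put $\lambda=1+s$, and let $F_e$ be the lowest non-zero homogeneous part of $F\in\QQ[[s,z^{-1}]]$, of degree $e$. With $z^{-1}=\varepsilon u$ we have
\[
R_0(s)=s\,\frac{1-u^2}{1+u^2}+O(s^2),\qquad R_0(z^{-1})=s\,\frac{-2u}{1+u^2}+O(s^2).
\]
So the coefficient of $s^e$ in $f\in\QQ[[s,u]]$ is
\[
F_e\Big(\frac{1-u^2}{1+u^2},\frac{-2u}{1+u^2}\Big).
\]
This is a polynomial in $u$, since $f$ is. It is bounded for real $u$, so it is constant. The constant is non-zero, because a non-zero form cannot vanish on the unit circle. Taking $u=0$ and $u\to\infty$ gives $F_e(1,0)=F_e(-1,0)\neq0$. Thus $e$ is even, and $f_0=F(s,0)$ vanishes to order exactly $e$ at $\lambda=1$. But a non-zero antisymmetric $f_0$ vanishes there to odd order. This proves (a).

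The argument also shows that an element of $\KK$ of degree at most $M$ in $z$ is a polynomial of degree at most $M$ in the $X_k$, over $\QQ[H]$. Expanding a monomial in the $X_k$ gives the second claim of (b). The first holds because $H$ and each $X_k$ are fixed by $(\lambda,z)\mapsto(\lambda^{-1},z^{-1}\varepsilon^{-2})$.
\end{proof}

For $i\in I$, let $\KK_i$ be the $\QQ[H]$-algebra generated by the $X_k$ with $k\in\ZZ+\sigma_i$. It is obtained from $\KK$ by the substitution $z\mapsto z\lambda^{-\sigma_i}$. Part (b) holds for $\KK_i$, with fractional powers of $\lambda$ allowed.

\subsection{Kronecker series}

Fix $i\in I$ and put $q_i=\lambda^2$. Every monomial $t^nw^v$ is the product of $\lambda^{\langle v,\alpha_i\rangle}$ with an $s_i$-invariant monomial. Choose a linear function $\ord$ on $N_{\leq1}(\XX)_\QQ$ which vanishes on $p_i$ and $[\LL_i]$, and which is positive on the classes of all other simple point sheaves. This is possible by the description of $N_0(\XX)_\QQ$ above.

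A rational function with denominator as in Theorem \ref{thm:BCR}(a) has an \emph{$i$-expansion}. This is its expansion in $s_i$-invariant monomials of increasing order, with coefficients that are rational in $\lambda$. Elements of $\QQ(t)$ are expanded in powers of $t$.

\begin{definition}
A series with coefficients $f_{\beta,r}$ is a \emph{Kronecker series} if it satisfies the following conditions.
\begin{enumerate}[(K1)]
\item Each $f_{\beta,r}$ is a Laurent polynomial in $w$ over $\QQ(t)$, divided by a product of binomials as in Theorem \ref{thm:BCR}(a).
\item Each $f_{\beta,0}$ has exponents in $\Lambda^\vee$, vanishes unless $\beta$ is effective, and satisfies the conclusion of Lemma \ref{lem:genus}.
\item For all $i\in I$ and all $(\beta,r)$, every coefficient of the $i$-expansion of
\begin{equation}\label{eq:string}
\lambda^{\omega_i(r)}\sum_{j\in\ZZ}f_{\beta,\,r+j\one_i}\,z^{m_i(r)-2j}
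\end{equation}
lies in $\KK_i$.
\end{enumerate}
\end{definition}

Kronecker series form a $\QQ(t)$-vector space, stable under multiplication by $Q^\beta$ for $\beta$ effective.

\begin{proposition}\label{prop:PT}
The partition function $\ZZZ_\XX$ is a Kronecker series.
\end{proposition}

\begin{proof}
Conditions (K1) and (K2) follow from Theorem \ref{thm:BCR} and Lemma \ref{lem:genus}. The signs do no harm, as we may replace each $c$ by $2c$.

Let $f$ be a coefficient of the $i$-expansion of (\ref{eq:string}), and let $B$ be the component of $i$. Then $f$ collects the terms of $\ZZZ_\XX$ whose classes lie in a set $\mathcal C=\alpha+\ZZ[\LL_i]+\QQ p_i$. Substitute $z\mapsto z\lambda^{\sigma_i}$. By (\ref{eq:charges}), a class $\alpha'\in\mathcal C$ then has the monomial $\lambda^lz^m$, where
\[
l=\chi(\LL_i,\alpha'-[\OO]),\qquad m=\chi(p_i,\alpha'-[\OO]).
\]
By (\ref{eq:wall}), the wall of $\LL_i(k)$ acts as $K_k$. We check the two hypotheses of Lemma \ref{lem:Kron}(a).

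\smallskip
\textbf{(A)} \emph{$f$ is a Laurent polynomial in $z$.} For a one-dimensional sheaf $F$, let $F_h$ be its restriction to a general hyperplane section, so that $[F_h]=[F(1)]-[F]$. Let $\OO\to F$ be a stable pair with class in $\mathcal C$, and let $r'_j$ be the multiplicity of $\rho_j$ in $F$ at the generic point of $B$.

The number $\ord F_h$ is constant on $\mathcal C$, and this bounds $r'_j$ for $j\neq i$. Since $F$ is generically a quotient of $\OO$, we have $r_i'\leq\delta_{i0}-\sum_{j\neq i}A_{ij}r_j'$. So $m=m_i(r')$ takes finitely many values.

\smallskip
\textbf{(B)} \emph{$f\in K_{\geq0}(\mathbb A)$.} Fix $M$ and discard all classes of degree greater than $M$. Let $F$ be semistable with $\ord F_h=0$. Then $F$ is supported on $B$, and its generic composition factors are all $\rho_i$. Since $\rho_i$ does not occur in $\rho_i\otimes\CC^2$ and $F$ is pure, the ideal of $\BB$ kills $F$. So $F=\LL_i(k)^{\oplus j}$, and $\ord F=0$.

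Every other semistable sheaf has $\ord F_h>0$. It is a twist of a sheaf of slope in $[0,1)$, and those have finitely many classes. Hence there are constants $c>0$ and $c'$ such that $\ord F\geq c\,\delta-c'$ whenever such an $F$ has slope at least $\delta\geq0$.

The series $\DT^0$ has finitely many terms, and at most $M$ terms of the $J(s)$ contribute to any term of the product in Theorem \ref{thm:BCR}(d). So $\ord$ is bounded below on the terms of $\DT^\delta$, uniformly in $\delta\geq0$. On the other hand, $\ord$ is constant on $\mathcal C$. For $\delta$ large, the sheaves $\LL_i(k)^{\oplus j}$ are therefore the only ones of slope at least $\delta$ which affect the terms in $\mathcal C$.

Thus, in degrees at most $M$, we have $f=K_{\geq k}(g)$ for a large $k$ and a Laurent polynomial $g$. It follows that
\[
K_{\geq0}^{-1}f=K_0^{-1}\cdots K_{k-1}^{-1}g
\]
has coefficients in $\QQ[\lambda^{\pm1}]$ in these degrees. As $M$ is arbitrary, $K_{\geq0}^{-1}f\in\mathbb A$.
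\end{proof}

\subsection{Symmetry and poles}

\begin{proposition}\label{prop:poles}
Given a Kronecker series, let $\Sigma$ be the set of $\beta$ with $f_{\beta,0}\neq0$. Then the series satisfies Theorem \ref{thm:1}(ii). It also satisfies Theorem \ref{thm:1}(iii), with ``effective'' replaced by ``in $\Sigma$''. In particular, if $\beta\in\Sigma$ has minimal degree on $X$, then $f_{\beta,0}\in\QQ(t)[\Lambda^\vee]^W$.
\end{proposition}

\begin{proof}
The substitution $s_i$ acts on $i$-expansions by $\lambda\mapsto\lambda^{-1}$. So (K3) and Lemma \ref{lem:Kron}(b) give (ii).

Let $\widehat W$ be the product of the affine Weyl groups of the rational components. It acts on the variables by the $s_i$, and on $\ZZ^I$ by $s_i\cdot r=r+m_i(r)\one_i$. On each component the latter is the usual action on the level one weight $\Lambda_0-\sum r_i\alpha_i$. Hence it preserves $\widehat\beta$. Also, each orbit contains a vector which on every component is a multiple of $(\dim\rho_i)$. By (ii) and (\ref{eq:vars}), $f_{\beta,r}\neq0$ if and only if $\widehat\beta\in\Sigma$.

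Replacing $r$ by $r-ja$ changes $\widehat\beta$ by $-j(j+m_a)[B]$. Thus $j_a$ is the largest $j$ with $f_{\beta,r-ja}\neq0$.

Let $f_{\beta,r}\neq0$, and let $\mathfrak p$ be a prime divisor of the $w$-torus over $\QQ(t)$. If there are fractional exponents, we pass to a finite cover on which $\widehat W$ acts. Define the \emph{excess} of $(r,\mathfrak p)$ to be the order of the pole of $f_{\beta,r}$ along $\mathfrak p$, diminished by $2j_a$ if $\mathfrak p\subset\{q^a=1\}$ for a positive real root $a$.

The excess is $\widehat W$-invariant. Indeed, $s_i$ permutes the positive real roots other than $\alpha_i$, compatibly with the numbers $j_a$. For $a=\alpha_i$, passing from $r$ to $s_i\cdot r$ adds $m_i(r)$ to $j_a$, and by (ii) it adds $2m_i(r)$ to the order of the pole.

Suppose the excess is positive. Then every $\widehat W$-translate of $\mathfrak p$ is a pole of some coefficient. By (K1), $\mathfrak p$ is a component of a divisor $\{t^nw^v=1\}$ with $v\neq0$, and it determines $(n,v)$ up to a scalar. By (K2) and (ii), $v$ involves only the rational components.

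The affine function $n+\langle v,\cdot\,\rangle$ attached to a non-zero point sheaf is positive on the open fundamental alcove. Apply (K1) to all translates of $\mathfrak p$. We find that the hyperplane $n+\langle v,\cdot\,\rangle=0$ meets no open alcove, so it is a root hyperplane. After applying an element of $\widehat W$, we may assume that some $q_i$ is constant on $\mathfrak p$.

By (K3) and Lemma \ref{lem:Kron}(b), the $i$-expansion of $(1-q_i)^{2j_{\alpha_i}}f_{\beta,r}$ has coefficients which are Laurent polynomials in $\lambda$. Write this function in lowest terms. Its numerator is the product of its denominator with the expansion. So the numerator vanishes at every constant value of $\lambda$ at which the denominator does. Hence there is no pole along $\mathfrak p$, and the excess is not positive. This contradiction proves (iii).

Finally, let $\beta$ have minimal degree and let $r=0$. Then $m_a\geq0$, so all $j_a$ vanish. Invariance under $W$ follows from (K2) and from (ii) for $i\neq0$.
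\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Parts (ii) and (iii) follow from Propositions \ref{prop:PT} and \ref{prop:poles}. The $W$-invariance in (i) follows from Lemma \ref{lem:genus} and from (ii) with $r=0$ and $i\neq0$. The symmetry in $t$ follows from Theorems \ref{thm:GVY} and \ref{thm:BCR}(c).

For (iv), apply an element of $\widehat W$ taking $a$ to a simple root $\alpha_i$. It takes $r=0$ to a vector $r$ with $m_i(r)=a_0$. We have $j_{\alpha_i}=j$. The top term of (\ref{eq:string}) has $z$-degree $M=a_0+2j$ and $\widehat\beta=0$. Its coefficient is a transform of $f_0=1$ under (ii), so it has excess zero along every divisor. In particular it does not vanish at $\lambda=1$. By Lemma \ref{lem:Kron}(b), $f_{\beta,r}$ has a pole of order exactly $2j$ there. The excess is zero, and (iv) follows from its invariance.
\end{proof}

\section{Gopakumar-Vafa Invariants Through the Universal Series}

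We show that the $\tau_\mu$ are Kronecker series whose constant terms form a basis of $\QQ(t)[\Lambda^\vee]^W$. The variables of one component are fixed by the reflections of every other, so we may treat one component at a time. In positive genus there is nothing to prove.

\subsection{Type $A$}

\begin{proposition}\label{prop:A}
The series (\ref{eq:tauA}) are Kronecker series. Their constant terms form a basis of the Weyl-invariant Laurent polynomials of $B$.
\end{proposition}

\begin{proof}
Since $E_\emptyset=x_0+\dots+x_{n-1}$, the constant terms are the irreducible characters of $\SL_n$. Condition (K1) is clear. Condition (K2) holds because each class $\ell_c+(\kappa c/n)p_c$ is integral.

For (K3), encode $\nu$ by particles at the sites $\nu_k-k$ and holes at the other integers. Adding a box of content $c$ moves a particle from $c-1$ to $c$. Hooks correspond to pairs consisting of a hole $b$ and a particle $b'>b$, with $q^h=x_{b'}/x_b$.

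Call $\{c-1,c\}$ a \emph{domino} if $c\equiv i\bmod n$. Then $x_{c-1}$ and $x_c$ are $\lambda^{-1}$ and $\lambda$ times the same invariant monomial. Sites outside the dominoes have invariant monomials. Group together the partitions which differ only by moves within dominoes. Suppose a group has $m$ dominoes containing exactly one particle, at $c_1,\dots,c_m$. Its members are indexed by the subsets $S$ of these dominoes in which the particle is on the upper site, and they have $m_i(r)=m-2|S|$. Put $\lambda_e=\lambda$ for $e\in S$, and $\lambda_e=\lambda^{-1}$ otherwise.

The hooks lying inside a domino contribute $\varepsilon^{-2|S|}$. The remaining hooks and $E_\nu$ involve the two sites of each full or empty domino symmetrically. So together they contribute a series in invariant monomials, with coefficients in $\QQ[H][\lambda_1^{\pm1},\dots,\lambda_m^{\pm1}]$, given by the same expression for all $S$.

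The power of $\lambda$ in $\lambda^{\omega_i(r)}\prod_\square q_c^{\kappa c/n}$ is $\prod_e\lambda_e^{\kappa c_e/n}$. This follows by induction on $\nu$. For $c\equiv i$, adding a box of content $c$ changes both exponents by $2\kappa c/n$. Adding a box of content $c\pm1$ changes both by $-\kappa c/n$, once for each such $c$.

It remains to sum over $S$. For any $k_e\in\ZZ+\sigma_i$,
\[
\sum_Sz^{m-2|S|}\varepsilon^{-2|S|}\prod_e\lambda_e^{k_e}=X_{k_1}\cdots X_{k_m}\in\KK_i.\qedhere
\]
\end{proof}

\subsection{The vector $V$ in types $D$ and $E$}

Let $B$ be rational of type $D$ or $E$. Expanding (\ref{eq:V}) and summing geometric series shows that each weight component of $V$ is a rational function, with denominators of the form $1-q_{j_1}\cdots q_{j_k}$. Its only fractional power is the overall factor $\prod_{j\text{ odd}}q_j^{r_j/2}$.

Fix $i$, and identify the group generated by $\se_i$ and $\sff_i$ with $\SL_2$. The sum of the weight spaces of $\sL$ along an $\alpha_i$-string is a finite-dimensional representation of this group. For $k\in\frac12\ZZ$, put
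\[
g_k=\begin{pmatrix}\lambda^{-k}&\lambda^{1-k}\\ \lambda^k/\varepsilon&\lambda^{k-1}/\varepsilon\end{pmatrix}\in\SL_2.
\]
Direct multiplication gives
\begin{equation}\label{eq:gk}
g_k^{T}z^{\sh_i}g_k=\begin{pmatrix}X_{2k}&X_{2k-1}\\X_{2k-1}&X_{2k-2}\end{pmatrix},\qquad
g_k^{-1}\lambda^{-\sh_i}g_k=\begin{pmatrix}H&1\\-1&0\end{pmatrix}.
\end{equation}

\begin{lemma}\label{lem:V}
To any given order in the $i$-expansion, we have $V=g_kU$ for some $k$ and some vector $U$ whose coordinates are polynomials in $H$ and the invariant monomials.
\end{lemma}

\begin{proof}
Put $D=\lambda^{-\sh_i/2}$. Then $\Gamma_n=D^n\Gamma_n'D^{-n}$, where $\Gamma'_n$ is obtained from $\Gamma_n$ by replacing each $q_j$ with the invariant monomial $q_j\lambda^{-A_{ij}}$. Let $Y_n$ be $\Gamma'_n$ with the term $\sff_i$ omitted. Every $Y_n$ commutes with $\se_i$. If $n$ has the parity of the node $i$, then $Y_n$ commutes with all of $\SL_2$, and $\Gamma_n'=\exp(\sff_i)Y_n$.

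Take $M$ large, of the parity of $i$. Using $D|0\rangle=|0\rangle$ when $i$ is even, we get
\[
\Gamma_M\cdots\Gamma_1|0\rangle=D^{M+1}(bY_M)Y_{M-1}(bY_{M-2})Y_{M-3}\cdots|0\rangle,
\]
where
\[
b=D^{-1}\exp(\sff_i)D^{-1}=\begin{pmatrix}\lambda&0\\1&\lambda^{-1}\end{pmatrix}
=\exp(\lambda\se_i)\begin{pmatrix}0&-1\\1&H\end{pmatrix}\exp(-\lambda\se_i).
\]
The element $\exp(\lambda\se_i)$ commutes with the $Y_n$ and fixes $|0\rangle$. The vector above therefore equals $D^{M+1}\exp(\lambda\se_i)U$, with $U$ as required.

In the factors $\Gamma_n$ with $n>M$, every term involving some $\sff_j$ with $j\neq i$ has large order. The other terms multiply to $\exp\big(\lambda^{M+2}\sff_i/(1-\lambda^2)\big)$. Finally,
\[
\exp\Big(\frac{\lambda^{M+2}}{1-\lambda^2}\,\sff_i\Big)\,D^{M+1}\exp(\lambda\se_i)=g_{(M+1)/2}.\qedhere
\]
\end{proof}

\subsection{The operators $\sW_\mu$}

Let $\fg$ be the simple Lie algebra of $B$. For a weight $\mu$, let $\sL_\mu$ be the integrable level one module whose $\fg$-weights are congruent to $\mu$ modulo the root lattice. In particular $\sL_0=\sL$. We use the lattice construction of these modules and of their intertwining operators $\mathcal Y$; see \cite{DL}. Thus $\sL_\mu$ is a sum of Fock spaces generated by unit vectors $|\eta\rangle$, one for each $\eta\equiv\mu$. The vector $|\eta\rangle$ has weight $\eta$ and energy $L_0=|\eta|^2/2$. The contravariant form is positive definite. We write the modes of the currents as $\fg[u^{\pm1}]$.

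For $v\otimes v'\in\sL_\mu\otimes\sL_{-\mu}$, put
\[
\sB(v\otimes v')=\varphi(t)^{-|\mu|^2/2}\,\mathcal Y(t^{L_0}v,t)\,\mathcal Y(v',1).
\]
After fixing an overall constant, the matrix coefficients of $\sB(v\otimes v')$ between vectors of $\sL$ lie in $\QQ(t)$, and
\begin{equation}\label{eq:twopt}
\langle0|\,\sB(|\eta\rangle\otimes|{-\eta}\rangle)\,|0\rangle=\pm\varphi(t)^{(|\eta|^2-|\mu|^2)/2}.
\end{equation}

Let $\gamma$ lie in the group $\SL_2$ of any node, and regard it also as a loop $\gamma(\zeta)$ in the simply connected group of $\fg$. For $J\in\fg$ we have the commutation relation $[J_n,\mathcal Y(v,t)]=\sum_{j\geq0}\binom njt^{n-j}\mathcal Y(J_jv,t)$. It exponentiates to
\begin{equation}\label{eq:Ward}
\gamma\,\sB(O)\,\gamma^{-1}=\sB\big((\gamma(t\zeta)\otimes\gamma(\zeta))O\big)
\end{equation}
for every $O\in\sL_\mu\otimes\sL_{-\mu}$. On the right, the loops act through their Taylor expansions in $u=\zeta-1$.

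\begin{definition}\label{def:W}
For $\mu$ dominant, let $O_\mu$ be the orthogonal projection of $|\mu\rangle\otimes|{-\mu}\rangle$ onto the subspace of $\sL_\mu\otimes\sL_{-\mu}$ killed by the diagonal action of $\fg[u]$. Let $w$ act on vectors of weight $\eta$ by $w^\eta$. We define $\sW_\mu$ to be the energy-preserving part of $\sB\big((w^{-1}\otimes1)O_\mu\big)$.
\end{definition}

Since $O_\mu$ has total weight zero, $\sW_\mu$ preserves each affine weight space of $\sL$. Its matrix entries lie in $\QQ(t)[\Lambda^\vee]$.

\begin{proposition}\label{prop:DE}
The series (\ref{eq:tauDE}) are Kronecker series.
\end{proposition}

\begin{proof}
Conditions (K1) and (K2) follow from the descriptions of $V$ and $\sW_\mu$, since the fractional power in $V$ occurs twice.

Fix $i$ and let $\gamma\in\SL_2$. Since $q_i=\lambda^2$, we have
\[
w\,\gamma(t\zeta)\,w^{-1}=(\lambda^{\sh_i}\gamma\lambda^{-\sh_i})(\zeta).
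\]
For $i=0$ this uses the second relation in (\ref{eq:vars}). The vector $O_\mu$ is fixed by $\gamma(\zeta)\otimes\gamma(\zeta)$. So (\ref{eq:Ward}) gives
\[
\gamma\,\sB\big((w^{-1}\otimes1)O_\mu\big)\gamma^{-1}
=\sB\Big(\big(w^{-1}\lambda^{\sh_i}\cdot(\gamma\lambda^{-\sh_i}\gamma^{-1})(\zeta)\otimes1\big)O_\mu\Big).
\]

Take $\gamma=g_k^{-1}$. The operator $w^{-1}\lambda^{\sh_i}$ acts by invariant monomials. By (\ref{eq:gk}), the entries of $\gamma\lambda^{-\sh_i}\gamma^{-1}$ are polynomials in $H$. Hence the matrix entries of the right side are polynomials in $H$ and the invariant monomials, over $\QQ(t)$.

The parts of $\sB((w^{-1}\otimes1)O_\mu)$ other than $\sW_\mu$ shift weights by non-zero imaginary roots. They therefore take each $\alpha_i$-string to a different one. Restricting to a single string, we conclude that $g_k^{-1}\sW_\mu g_k$ also has entries of this form.

By Lemma \ref{lem:V}, the sum (\ref{eq:string}) agrees to any given order with the contribution of one string to
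\[
\big\langle U,\ (g_k^Tz^{\sh_i}g_k)\,(g_k^{-1}\sW_\mu g_k)\,U\big\rangle.
\]
An element of $\SL_2$ acts on the string by polynomials in its matrix entries. By (\ref{eq:gk}), every coefficient of the $i$-expansion thus lies in $\KK=\KK_i$.
\end{proof}

To see that there are enough operators $\sW_\mu$, we use two facts about the current algebra $\mathfrak a=\fg[u^{-1}]$ and its global Weyl modules $\mathbb W(\eta)$. The lowest graded piece of $\mathbb W(\eta)$ is the irreducible $\fg$-module $R_\eta$ of highest weight $\eta$.

\begin{theorem}[Kato-Loktev \cite{KL}, Chari-Ion \cite{CI}]\label{thm:KL}
Let $\fg$ be simply laced.
\begin{enumerate}[(a)]
\item The graded $\mathfrak a$-module $\sL_\mu$ has a decreasing filtration with one quotient $\mathbb W(\eta)$ for each dominant $\eta\equiv\mu$. This quotient is generated by the image of $|\eta\rangle$.
\item $H_1\big(\mathfrak a,\fg;\mathbb W(\eta)\otimes\mathbb W(\eta')\big)=0$ for all dominant $\eta,\eta'$.
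\end{enumerate}
\end{theorem}

Part (b) is usually stated as the vanishing of $\operatorname{Ext}^1$ from a global Weyl module to the dual of a local one; see \cite{KL}. The form above follows by duality, since $\mathbb W(\eta')$ is filtered by shifts of the local Weyl module.

\begin{proposition}\label{prop:basis}
The constant terms $P_\mu=\langle0|\sW_\mu|0\rangle$ form a $\QQ(t)$-basis of the Weyl-invariant Laurent polynomials of $B$.
\end{proposition}

\begin{proof}
The $P_\mu$ are invariant by Propositions \ref{prop:DE} and \ref{prop:poles}. Fix a coset of the root lattice. We first show that the $O_\mu$, for dominant $\mu$ in this coset, are linearly independent.

The $\fg[u]$-invariants of $\sL_\mu\otimes\sL_{-\mu}$ are the orthogonal complement of $\mathfrak a\cdot(\sL_\mu\otimes\sL_{-\mu})$. So we must show that the vectors $|\mu\rangle\otimes|{-\mu}\rangle$ are independent in the $\mathfrak a$-coinvariants. By Theorem \ref{thm:KL}(a), the tensor product has a filtration, finite in each degree, with quotients $\mathbb W(\eta)\otimes\mathbb W(\eta')$. By part (b), taking coinvariants is exact along this filtration.

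The vector $|\mu\rangle\otimes|{-\mu}\rangle$ lies in the step with quotient $\mathbb W(\mu)\otimes\mathbb W(\mu^*)$, where $\mu^*$ is the highest weight of $R_\mu^*$. Its image in $(R_\mu\otimes R_\mu^*)_\fg$, the lowest piece of the coinvariants of that quotient, is non-zero. Different $\mu$ give different steps, so the vectors are independent.

The vector $O_\mu$ has energy $|\mu|^2$. Its components therefore have weights $(\eta,-\eta)$ with $|\eta|\leq|\mu|$. If $\eta$ is dominant and $|\eta|=|\mu|$, the component is $\langle O_\mu,O_\eta\rangle\,|\eta\rangle\otimes|{-\eta}\rangle$. By (\ref{eq:twopt}), the coefficient of $w^{-\eta}$ in $P_\mu$ is then $\langle O_\mu,O_\eta\rangle$, up to a sign depending only on $\eta$.

Thus the matrix expressing the $P_\mu$ in terms of orbit sums is block triangular with respect to length. Up to signs of columns, its diagonal blocks are Gram matrices of independent vectors. They are invertible.
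\end{proof}

\subsection{The Gopakumar-Vafa invariants for $\XX$}

From now on, let $P_\mu$ be the constant term of $\tau_\mu=\prod_B\tau_{B,\mu_B}$. By Propositions \ref{prop:A}, \ref{prop:DE} and \ref{prop:basis}, the $\tau_\mu$ are Kronecker series and the $P_\mu$ form a basis of $\QQ(t)[\Lambda^\vee]^W$. There are finitely many effective $\beta$ of each degree on $X$.

\begin{proof}[Proof of Theorem \ref{thm:2}]
We argue by induction on the degree $d$. Suppose that the $c_{\beta,\mu}$ have been chosen for $\beta$ of degree less than $d$, so that the Kronecker series
\[
\ZZZ_\XX-\sum_{\deg\beta<d}\ \sum_\mu c_{\beta,\mu}Q^\beta\tau_\mu
\]
has $f_{\beta,0}=0$ in these degrees. Let $\beta$ have degree $d$. By Proposition \ref{prop:poles}, the coefficient $f_{\beta,0}$ of this series lies in $\QQ(t)[\Lambda^\vee]^W$. It is therefore a finite sum $\sum_\mu c_{\beta,\mu}P_\mu$ in exactly one way. This defines the $c_{\beta,\mu}$ in degree $d$, and it shows that they are unique.

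Again by Proposition \ref{prop:poles}, the new remainder has $f_{\beta,r}=0$ whenever $\deg\widehat\beta\leq d$. Hence (\ref{eq:closed}) holds coefficient by coefficient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
By Theorems \ref{thm:BCR}(c) and \ref{thm:GVY}, the expansion of $F_\beta$ is $\sum_{g,v}n_g^Y(\beta+v)\psi^{g-1}w^v$. Therefore
\[
\sum_\mm n_g^\XX(\beta;\mm)\,\Phi^\mm=\sum_{v\text{ antidominant}}n_g^Y(\beta+v)\sum_{v'\in Wv}w^{v'}.
\]
By (\ref{eq:bdd}) finitely many $v$ contribute, and by Theorem \ref{thm:GVY} each contributes for finitely many $g\geq0$. The orbit sums are integer polynomials in the $\Phi_i$. This proves (i).

Now consider any series of the form (\ref{eq:closed}). The condition $f_0=1$ says that $c_{0,\mu}=\delta_{\mu,0}$. For $\beta\neq0$ we have
\[
F_\beta=\sum_\mu c_{\beta,\mu}P_\mu+G_\beta,
\]
where $G_\beta$ depends only on the series $\tau_\mu$ and on the $c_{\beta',\mu}$ with $\deg\beta'<\deg\beta$. Taking polynomial parts gives
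\[
\sum_\mu c_{\beta,\mu}P_\mu=\sum_{g,\mm}n_g(\beta;\mm)\,\psi^{g-1}\Phi^\mm-[G_\beta].
\]
Since the $P_\mu$ form a basis, this recursion has exactly one solution for every choice of the integers $n_g(\beta;\mm)$. This proves (iii), and together with Theorem \ref{thm:2} it proves (ii).
\end{proof}

\end{document}
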